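\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\ep{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{On $c_0$ spreading models and separable duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freeman, Odell, Sar\i\ and Zheng proved that a separable Banach space $X$ not containing $\ell_1$ has separable dual if all its weakly null asymptotic models are equivalent to the unit vector basis of $c_0$. They asked whether the same assumption on spreading models yields a subspace with separable dual. We answer this question and find the exact constant at which the answer changes.

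i) If $\|e_1+e_2\|=1$ for every weakly null spreading model $(e_i)$ of $X$, then $X^*$ itself is separable, and the asymptotic structure of $X$ grows more slowly than every power.

ii) For every $\ep>0$ there is a space not containing $\ell_1$ whose weakly null spreading models are all $(1+\ep)$-equivalent to the unit vector basis of $c_0$, and in which every infinite dimensional subspace has non-separable dual. The growth of its asymptotic models can be made arbitrarily slow.
\end{abstract}
\maketitle

\section{Introduction}

Let $(x^i_j)$ be a normalized array in a real Banach space $X$, with weakly null rows $(x^i_j)_j$. It generates the \emph{asymptotic model} $(e_i)$ \cite{HO} if for all $n$ and all scalars $(a_i)$,
\[
\Big\|\sum_{i=1}^n a_ie_i\Big\|=\lim_{\substack{k_1\to\infty\\ k_1<\dots<k_n}}\Big\|\sum_{i=1}^n a_ix^i_{k_i}\Big\|.
\]
When all rows coincide, $(e_i)$ is a \emph{spreading model}. The two classes of models are denoted by $AM_w(X)$ and $SP_w(X)$. Their members are suppression 1-unconditional. Subspaces will be closed and infinite dimensional.

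Freeman, Odell, Sar\i\ and Zheng \cite{FOSZ} proved two theorems about separable spaces $X$ which do not contain $\ell_1$. If every member of $AM_w(X)$ is equivalent to the unit vector basis of $c_0$, then $X^*$ is separable and $X$ is asymptotic-$c_0$ in the sense of \cite{MMT} (their Theorem 4.6). If $\|e_1-e_2\|=1$ for every $(e_i)\in SP_w(X)$, then a normalized weakly null basis of $X$ has a subsequence equivalent to the unit vector basis of $c_0$ (their Theorem 4.1). The second result extends a theorem of Odell and Schlumprecht \cite{OS2}, who imposed such isometric conditions on all block bases.

The first result is a partial solution of Problem 4.5 in \cite{FOSZ}. There it is only assumed that $X$ does not contain $\ell_1$ and that the members of $SP_w(X)$ are equivalent to the unit vector basis of $c_0$. The problem asks whether $X$ has an asymptotic-$c_0$ subspace, and whether it has at least a subspace with separable dual. Hagler's space \cite{H} satisfies the assumption and has non-separable dual, but it is $c_0$-saturated. Argyros and Motakis \cite{AM} answered the first question in the negative, with a space whose spreading models are 4-equivalent to the unit vector basis of $c_0$. See \cite{AGMM} for the corresponding question on $\ell_p$ asymptotic models. The space in \cite{AM} is reflexive, and to our knowledge the second question has remained open.

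In Section 2 we show that the answer is positive in the isometric case, with no need to pass to a subspace. If $\|e_1+e_2\|=1$ for all $(e_i)\in SP_w(X)$, then $X^*$ is separable. Thus the first conclusion of Theorem 4.6 of \cite{FOSZ} holds under a hypothesis on single sequences. We also obtain the best possible growth estimate for weakly null trees in such spaces, and Theorem 4.1 of \cite{FOSZ} with the optimal constant.

In Section 3 we show that the answer is negative in general. We construct a space without $\ell_1$ which has only $c_0$ spreading models and no subspace with separable dual. The first space without $\ell_1$ in which all subspaces have non-separable dual is due to Gowers \cite{G}; see also \cite{AAT}. We use the coding of Maurey and Rosenthal \cite{MR}, and Hagler's idea of adding segments that start at a common level. We also use the very fast growing sequences of Odell and Schlumprecht \cite{OS1}, with constraints on weights in the spirit of \cite{AM}.

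In Section 4 we renorm this space. Its spreading models become $(1+\ep)$-equivalent to the unit vector basis of $c_0$, and its asymptotic models obey any prescribed bound that tends to infinity. Hence the isometric case and the case treated in \cite{FOSZ} are the only ones in which bounds of this kind force a subspace with separable dual (Corollary \ref{threshold}).

\section{Isometric spreading models}

A \emph{tree of height $n$} is a family $(x_t)$ indexed by the sequences $t$ in $\N$ with $1\le|t|\le n$. It is \emph{weakly null} if $(x_{t^\frown k})_k$ is weakly null whenever $0\le |t|<n$. Its branches are the sequences $(x_{t|1},\dots,x_{t|n})$ with $|t|=n$.

\begin{thm}\label{isometric}
Let $X$ be a separable Banach space which does not contain $\ell_1$. Assume that $\|e_1+e_2\|=1$ for all $(e_i)\in SP_w(X)$.
\begin{enumerate}
\item[a)] $X^*$ is separable.
\item[b)] For each $\eta>0$ there is $c_\eta$ such that, for all $n$, every weakly null tree of height $n$ in $B_X$ has a branch $(x_i)_1^n$ with $\|\sum_1^n x_i\|\le c_\eta n^\eta$.
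\item[c)] Let $(x_k)$ be normalized and weakly null with spreading model $(e_i)$, and let $\ep>0$. Then some subsequence satisfies, for all $(a_i)\in c_{00}$,
\[
(1-\ep)\max|a_i|\le\Big\|\sum a_ix_{k_i}\Big\|\le(\|e_1-e_2\|+\ep)\max|a_i|.
\]
\end{enumerate}
\end{thm}

\begin{rem}
As noted in \cite{FOSZ}, if $\|e_1-e_2\|=1$ throughout $SP_w(X)$, then all these models are isometric to the unit vector basis of $c_0$. So c) contains Theorem 4.1 of \cite{FOSZ}, with a constant arbitrarily close to 1. Our hypothesis is strictly weaker, as is shown by $c_0$ with the norm $\sup_{i,j}|x(i)-x(j)|$.
\end{rem}

\begin{rem}
The estimate in b) is optimal. Let $X=(\sum_m\ell_m^{k_m}(c_0))_{c_0}$, whose dual is separable. For a normalized weakly null sequence $(x_j)$, the components of $x_j+x_k$ with $m\le m_0$ have norm at most 1 in the iterated limit, and the others at most $2^{1/m_0}$. So the hypothesis holds. On the other hand, there are asymptotic models with $\|\sum_1^ne_i\|=\min(n,k_m)^{1/m}$. If $(k_m)$ grows fast enough, the supremum over $m$ eventually exceeds any given function of size $n^{o(1)}$. In particular, $X$ need not be asymptotic-$c_0$.
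\end{rem}

We shall use types and their convolution \cite{KM}, written in terms of ultrafilters. An ultrafilter $p$ on a normed space $V$ is \emph{bounded} if it contains a ball. If $F:V\to\R$ is bounded on bounded sets, put $F(p)=\lim_{x\to p}F(x)$. In particular $\|p\|$ is defined. Vectors are identified with principal ultrafilters, and $ap$ and $p+q$ are determined by
\[
F(ap)=\lim_{x\to p}F(ax),\qquad F(p+q)=\lim_{x\to p}\lim_{y\to q}F(x+y).
\]
This addition is associative but not commutative. The ultrafilters of norm at most $R$ form a compact space on which the maps $p\mapsto F(p)$ are continuous. An ultrafilter \emph{along} a sequence is the image of a free ultrafilter on $\N$. If $p_i$ is an ultrafilter along the $i$th row of an array which generates $(e_i)$, then
\begin{equation}\label{models}
\Big\|\sum_{i=1}^na_ie_i\Big\|=\|a_1p_1+\dots+a_np_n\|.
\end{equation}

For the rest of this section $X$ is as in Theorem \ref{isometric}. Let $\Sigma$ be the semigroup of bounded ultrafilters on $X$ which converge weakly to $0$. The \emph{type} of $p\in\Sigma$ is the function $\tau_p(x)=\|x+p\|$. It is convex and 1-Lipschitz, hence weakly lower semicontinuous. Therefore
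\begin{equation}\label{delete}
\|x+p+w\|\le\|x+p+q+w\|\qquad(x\in X,\ p,q,w\in\Sigma).
\end{equation}
Since $0\in\Sigma$, this says that deleting terms of $\Sigma$ from a sum does not increase its norm.

\begin{lem}\label{idempotent}
$\|p+p\|=\|p\|$ for all $p\in\Sigma$.
\end{lem}

\begin{proof}
We use the following consequence of the theorem of Bourgain, Fremlin and Talagrand \cite{BFT}. Suppose that in a pointwise bounded family of continuous functions on a Polish space every sequence has a pointwise convergent subsequence. Then each function in the pointwise closure of the family is the limit of a sequence from it.

Let $\Pi$ be the disjoint union of $(B_{X^*},w^*)$, a countable dense set $D\subseteq X$ with the discrete topology, and a point $*$. For $x$ in a ball belonging to $p$, define $F_x$ on $\Pi$ by
\[
F_x(f)=f(x),\qquad F_x(y)=\|y+x\|\quad(y\in D),\qquad F_x(*)=\tau_p(x).
\]
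By Rosenthal's theorem \cite{R} and diagonalization, the result above applies to this family and to $\lim_{x\to p}F_x$. We get a weakly null sequence $(x_k)$ with $\|y+x_k\|\to\tau_p(y)$ for all $y\in X$, and $\tau_p(x_k)\to\|p+p\|$. Thus $\|x_k\|\to\|p\|$ and $\lim_j\lim_k\|x_j+x_k\|=\|p+p\|$. If $\|p\|>0$, apply the hypothesis to a spreading model of a subsequence of $(x_k/\|x_k\|)$. The case $\|p\|=0$ is trivial.
\end{proof}

For $A\subseteq\Sigma$ let $N(A)$ be the supremum of the norms of all finite sums of members of $A$, with repetitions allowed. Suppose $A$ is finite, and let $w$ be the sum of its members in some order. Any sum of members of $A$ arises by deleting terms from a sum of $2^k$ copies of $w$, for some $k$. So Lemma \ref{idempotent} and \eqref{delete} give $N(A)=\|w\|$. In particular, for $p\in\Sigma$,
\begin{equation}\label{two sides}
N(A\cup\{p\})=\tau_w(p)=\tau_p(w).
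\end{equation}
The middle expression shows that this number is continuous in $p$. The last one shows that it depends only on $\tau_p$.

Write $p_k\to p$ if $\tau_{p_k}\to\tau_p$ pointwise. As $X$ is separable, the types of the members of $\Sigma$ of norm at most 1 form a compact metrizable space. If $p_k\to p$, then every cluster point of $(p_k)$ in the space of ultrafilters has type $\tau_p$. Hence, by \eqref{two sides},
\begin{equation}\label{separate}
N(A\cup\{p_k\})\to N(A\cup\{p\})\quad\text{for every finite }A\subseteq\Sigma.
\end{equation}

\begin{lem}\label{dominate}
Let $\emptyset\ne A\subseteq\Sigma$ and $N(A)<\infty$. There is $z\in\Sigma$ with $N(A\cup\{z\})=N(A)$ such that $\tau_p\le\tau_{p+z}\le\tau_z$ whenever $p\in\Sigma$ has the type of a member of $A$.
\end{lem}

\begin{proof}
By Zorn's lemma there is a maximal set $S$ with $A\subseteq S\subseteq\Sigma$ and $N(S)=N(A)$. An element $p\in\Sigma$ lies in $S$ if and only if $N(F\cup\{p\})\le N(A)$ for all finite $F\subseteq S$. It follows that $S$ is closed under addition. By \eqref{two sides}, $S$ is compact and contains every $p\in\Sigma$ which has the type of a member of $S$.

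For finite $F\subseteq S$ let $w_F\in S$ be the sum of its members in some order. Let $z\in S$ be a cluster point of the net $(w_F)$. If $q\in F$, then $\tau_q\le\tau_{w_F}$ by \eqref{delete}. So $\tau_q\le\tau_z$ for all $q\in S$. Take $q=p+z$ and use \eqref{delete} once more.
\end{proof}

Suppose that $(y_k)$ is weakly null and that $\|x+y_k\|\to\tau_p(x)$ for all $x$, where $p\in A$. Applying the lemma to every ultrafilter along $(y_k)$, we obtain
\begin{equation}\label{step}
\limsup_k\tau_z(x+y_k)\le\tau_z(x)\qquad(x\in X).
\end{equation}
Note also that $\|x\|\le\tau_z(x)$ and $\tau_z(0)\le N(A)$.

\begin{lem}\label{joint}
Let $A\subseteq\Sigma$ be finite, and let $p^l_k\to p^l\in A$ for $l=1,\dots,m$. Then $N(A\cup\{p^1_k,\dots,p^m_k\})\to N(A)$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being \eqref{separate}. Given $\ep>0$, it suffices to show that every subsequence has a further subsequence along which the upper limit is at most $N(A)+\ep$. Using \eqref{separate} repeatedly, pass to a subsequence for which $A'=A\cup\{p^m_k:k\in\N\}$ satisfies $N(A')\le N(A)+\ep$. Let $z$ be given by Lemma \ref{dominate} for $A'$. Let $w_k$ be the sum of the members of $A$ and of $p^1_k,\dots,p^{m-1}_k$. Then
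\[
N(A\cup\{p^1_k,\dots,p^m_k\})=\|w_k+p_k^m\|\le\|w_k+z\|=N(A\cup\{z,p^1_k,\dots,p^{m-1}_k\}).
\]
By the induction hypothesis, the right side tends to $N(A\cup\{z\})\le N(A')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isometric}]
c) Take norm one functionals $f_k$ with $f_k(x_k)=1$. After passing to a subsequence, $(f_k)$ converges weak$^*$ to some $f$. Since $f(x_j)\to0$, a further subsequence satisfies $\sum_{j\ne k}|f_k(x_j)|<\ep$ for all $k$. This gives the lower estimate.

We may also assume that $\|x+x_k\|$ converges for every $x$. Let $p$ be an ultrafilter along $(x_k)$ and let $A=\{p,-p\}$. Then $N(A)=\|e_1-e_2\|$. By \eqref{step} we can choose $k_1<k_2<\cdots$ so that $\tau_z(\sum_1^n\pm x_{k_i})<N(A)+\ep$ for all $n$ and all signs. The upper estimate follows by convexity.

b) Put $g(n)=\sup\{\|p_1+\dots+p_n\|:p_i\in\Sigma,\ \|p_i\|\le1\}$ and fix $\ep>0$. We claim that for some $m$, among any $m$ members of $\Sigma$ of norm at most 1 there are two, $p$ and $q$, with $\|p+q\|\le1+\ep$. Otherwise compactness of the space of types gives $p_k\to p$ and $q_k\to p$ with $\|p\|\le1$ and $\|p_k+q_k\|>1+\ep$. This contradicts Lemma \ref{joint} for $A=\{p\}$.

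The norm of a sum does not depend on the order of its terms. So we may group $2n$ terms into at most $n$ such pairs, leaving fewer than $m$ terms. This gives $g(2n)\le(1+\ep)g(n)+m$, and hence $g(2^k)\le(1+m/\ep)(1+\ep)^k$. Since $\ep$ was arbitrary, $g(n)=n^{o(1)}$.

Now let $(x_t)$ be a weakly null tree of height $n$ in $B_X$. We pass to subsequences of successors, first at the nodes of length $n-1$, then at those of length $n-2$, and so on. In this way we obtain $p^l_t\in\Sigma$ of norm at most 1, for $0\le|t|<l\le n$, such that
\[
\|x+x_{t^\frown k}\|\to\|x+p_t^{|t|+1}\|\quad(x\in X),\qquad p^l_{t^\frown k}\to p^l_t\quad(l>|t|+1).
\]
Next we select a subtree one node at a time, starting with $\emptyset$, so that each selected node of length less than $n$ receives infinitely many successors. Let $A$ be the set of all $p^l_t$ with $t$ selected. At the start $N(A)\le g(n)$. By Lemma \ref{joint} we can keep $N(A)<g(n)+1$ at every step, so $N(A)\le g(n)+1$ at the end. Apply \eqref{step} $n$ times, with $z$ chosen for this set $A$. We obtain a branch with $\|\sum x_i\|\le\tau_z(\sum x_i)\le g(n)+2$.

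a) Suppose that $X^*$ is not separable. Then there are $c>0$ and an uncountable set $K\subseteq B_{X^*}$ whose points are at mutual distance greater than $4c$. Keeping only its weak$^*$ condensation points, we may assume that $K$ has no weak$^*$ isolated point.

Given $f\in K$, choose $f_k\in K$ tending weak$^*$ to $f$ and $y_k\in B_X$ with $(f_k-f)(y_k)>4c$. We may assume that $(y_k)$ is weak Cauchy and that $|(f_{k+1}-f)(y_k)|<c$. Then $x_k=(y_{k+1}-y_k)/2$ is weakly null, and $f_{k+1}(x_k)>c$ for large $k$. Repeat this at each of the functionals obtained, discarding finitely many terms each time. For every $n$ we get a weakly null tree $(x_t)$ of height $n$ in $B_X$, and $f_t\in K$ with $f_t(x_{t|i})>c$ for $1\le i\le|t|$. The sum over each branch has norm greater than $cn$, which contradicts b).
\end{proof}

\section{Isomorphic spreading models}

The main result of this section shows that an arbitrarily small loss in the constant destroys Theorem \ref{isometric}a) in every subspace.

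\begin{thm}\label{main}
Let $\ep>0$ and let $\phi:\N\to[1+\ep,\infty)$ tend to infinity. There is a Banach space $X$ with a basis which has the following properties.
\begin{enumerate}
\item[a)] $X$ does not contain $\ell_1$.
\item[b)] Every subspace of $X$ has non-separable dual.
\item[c)] Every $(e_i)\in SP_w(X)$ satisfies $\max|a_i|\le\|\sum a_ie_i\|\le(1+\ep)\max|a_i|$.
\item[d)] Every $(e_i)\in AM_w(X)$ satisfies $\|\sum_1^n a_ie_i\|\le\phi(n)\max|a_i|$.
\end{enumerate}
\end{thm}

A separable asymptotic-$c_0$ space has separable dual. So $X$ is a counterexample to both parts of Problem 4.5 in \cite{FOSZ}. Combining Theorems \ref{isometric} and \ref{main} with Theorem 4.6 of \cite{FOSZ} gives the following.

\begin{cor}\label{threshold}
Let $K\ge1$ and let $\phi:\N\to[K,\infty)$ be non-decreasing. Consider the separable spaces $X$ without $\ell_1$ such that, for all $n$ and all signs, $\|\sum_1^n\pm e_i\|$ is at most $K$ on $SP_w(X)$ and at most $\phi(n)$ on $AM_w(X)$. If $K=1$ or $\phi$ is bounded, then all these spaces have separable dual. In every other case one of them has no subspace with separable dual.
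\end{cor}

In this section we construct $X$ and prove a), b), and c) with the constant 12. This already solves the problem. The proof of Theorem \ref{main} is completed in Section 4.

The construction depends on a space $E$ with a normalized, 1-symmetric, boundedly complete basis. For a function $u$ on an arbitrary set $\Gamma$, let $\|u\|_E$ be the supremum of the norms of its finite restrictions. Bounded completeness gives
\begin{equation}\label{tails}
\|u\|_E<\infty\quad\Longrightarrow\quad\inf\{\|u1_{\Gamma\setminus F}\|_E:F\text{ finite}\}=0.
\end{equation}
In particular, $\{|u|\ge\eta\}$ is then finite for each $\eta>0$. Let $\psi(n)$ be the least constant such that $\|u_1\vee\dots\vee u_n\|_E\le\psi(n)\max_i\|u_i\|_E$ for all $u_i\ge0$. In this section one may take $E=\ell_1$. The slowly growing $\psi$ of the next lemma is needed only in Section 4.

\begin{lem}\label{E}
There is a constant $c_1$ with the following property. If $1\le\phi(n)\to\infty$ and $\kappa\ge1$, then $E$ can be chosen with $\psi\le(c_1\phi)^{1/\kappa}$.
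\end{lem}

\begin{proof}
By passing to the $\kappa$-convexification, it suffices to treat $\kappa=1$. Let $(t_k)$ be the normalized 1-unconditional basis of the reflexive space $T^*$, the dual of Tsirelson's space $T$. By the equivalence of $T$ with its modified version \cite{CO,CS}, there is $c_2$ such that $\|\sum_1^nv_i\|\le c_2\max\|v_i\|$ for all disjointly supported $v_1,\dots,v_n\in T^*$ with supports in $[n,\infty)$. Choose an infinite set $M\subseteq\N$ with $|M\cap[1,n)|\le\phi(n)$ for all $n$. Put
\[
\|u\|_E=\sup\Big\{\Big\|\sum_iu(i)t_{\pi(i)}\Big\|:\pi:\N\to M\text{ injective}\Big\}.
\]
Treating the coordinates below $n$ separately, we get $\psi(n)\le\phi(n)+c_2$.

Suppose that $\|u\|_E<\infty$ while all tails of $u$ have norm greater than $c>0$. Since $T^*$ does not contain $c_0$, we have $u(i)\to0$. Hence, for each $l$, every sufficiently remote tail has a finite part which can be placed in $M\cap(l,\infty)$ with norm greater than $c/2$. This yields a block sequence in $T^*$, bounded away from zero, with bounded partial sums. It spans $c_0$, a contradiction.
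\end{proof}

\medskip\noindent{\bf Definition of the space.}
Fix rational numbers $1<\theta\le2$ and $\delta>0$, and integers $N_d>d$ for $d\ge1$, such that
\begin{equation}\label{parameters}
1+144\sqrt\delta<\theta,\qquad\sum_{d\ge1}\frac\theta{N_d}\le\delta.
\end{equation}
Let $Q$ be the set of finitely supported rational sequences, viewed as functionals on $c_{00}$. We write $x^{>r}$ and $x^{\le r}$ for the restrictions of a sequence $x$ to $(r,\infty)$ and $[1,r]$. Fix an injection $\sigma$ from the finite sequences $(d_1,g_1,\dots,d_k,g_k)$, with $d_i\in\N$ and $g_i\in Q$, into $\N$, such that $\sigma(d_1,\dots,g_k)$ exceeds $d_k$ and every point of $\supp g_k$.

Suppose that sets $W_d\subseteq Q$, $d\ge1$, are given. A \emph{node} is a sequence $t=(d_1,g_1,\dots,g_{k-1},d_k)$ in which $d_1\in\N$ is arbitrary, and
\[
g_i\in W_{d_i},\qquad d_{i+1}=\sigma(d_1,g_1,\dots,d_i,g_i)\qquad(i<k).
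\]
Its \emph{order} is $d(t)=d_k$. The empty sequence is also a node, of order 0. Since $\sigma$ is injective, there are at most two nodes of each order. A \emph{branch} is an infinite sequence formed by the same rule, and a \emph{path} is a node or a branch. For a path $\omega$ put $\omega^*=\sum_ig_i$. For $r\ge0$, let $\omega[r]$ be the longest node of order at most $r$ which is an initial segment of $\omega$.

Let $(W_{d,s})_{d\ge0,\,s\ge1}$ be the smallest family of subsets of $Q$ with the following three properties. Here nodes are formed from the sets $W_d=W_{d,1}$, $d\ge1$.
\begin{enumerate}
\item[(W1)] $\pm\delta1_{\{i\}}\in W_{0,s}$ for $i\ge s$.
\item[(W2)] Let $r,m\ge0$, and let $t_1,\dots,t_m$ be nodes such that the nodes $t_j[r]$ are distinct and have order at least $s$. If $(u_j)$ is a rational vector in $B_{E^*}$, then $\delta\sum_ju_j(t_j^*)^{>r}\in W_{0,s}$.
\item[(W3)] Let $d\ge1$ and $\max(s,N_d)\le N\le s_1<\dots<s_N$. If $f_i\in W_{d-1,s_i}$ for $i\le N$, and $\supp f_i\subseteq[1,s_{i+1})$ for $i<N$, then $\frac\theta N\sum_{i=1}^Nf_i\in W_{d,s}$.
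\end{enumerate}
The family is obtained by applying these rules in countably many stages. Its sets are symmetric, contain $0$, and decrease as $s$ increases. Members of $W_{d,s}$ are supported in $[s,\infty)$, and members of $W_d$ in $(d,\infty)$. So along any path we have $\supp g_i\subseteq(d_i,d_{i+1})$.

\begin{lem}\label{basic}
Each $W_{d,s}$ is closed under restrictions to intervals. We have $\|f\|_\infty\le1$ for $f\in W_{0,s}$, and $\|f\|_\infty\le\theta/N_d$ for $f\in W_d$. For every node $t$ and all $r<m$ there is a node $t'$ such that $t'[r]=t[r]$ and $t'^*=(t^*)^{\le m}$ on $(r,\infty)$.
\end{lem}

\begin{proof}
We use induction on the stages. If $t^*$ vanishes on $(r,m]$, take $t'=t[r]$. Otherwise let $g_k$ be the last term of $t$ which does not vanish on $(r,m]$, and take
\[
t'=\big(d_1,\dots,d_k,g_k^{\le m},\sigma(d_1,\dots,d_k,g_k^{\le m})\big).
\]
Both $d(t')$ and $d_{k+1}$ exceed $r$, so $t'[r]=t[r]$. This takes care of restrictions to initial intervals in (W2). For final intervals we increase $r$. Restrictions in (W1) and (W3) are immediate, as are the bounds on the coordinates in these two cases.

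In (W2) let $i>r$. The coordinate $t_j^*(i)$ is either zero or a coordinate of a member of $W_{d(t_j[i])}$, and the nodes $t_j[i]$ are distinct. Hence $\sum_j|t_j^*(i)|\le2\sum_d\theta/N_d\le1$.
\end{proof}

Let $\Omega$ be the set of all paths and $\Omega_\infty$ the set of branches. Let $\cP_r$ be the finite partition of $\Omega$ according to the value of $\omega[r]$. Its members are called \emph{cells}, and $d(C)=d(\omega[r])$ for $\omega\in C\in\cP_r$. Thus $\cP_0=\{\Omega\}$, and each cell of $\cP_r$ is a union of at most three cells of $\cP_{r+1}$. The partitions separate the points of $\Omega$, and every decreasing sequence of cells $C_r\in\cP_r$ has exactly one common point. For $x\in c_{00}$ define
\begin{gather*}
\nu_C(x)=\sup_{\omega\in C}|\omega^*(x)|,\qquad H_r(x)=\big\|\big(\nu_C(x^{>r})\big)_{C\in\cP_r}\big\|_E,\\
\|x\|=\max\Big(\|x\|_\infty,\ \sup_{r\ge0}H_r(x)\Big).
\end{gather*}
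The supremum in $\nu_C$ may be taken over nodes. By the last estimate in the proof of Lemma \ref{basic}, the unit vectors have norm 1. Let $X$ be the completion of $c_{00}$. Note that $\omega^*\in B_{X^*}$ for every path $\omega$.

Put $\rho_{d,s}(x)=\sup\{f(x):f\in W_{d,s}\}$ and $\rho_d=\rho_{d,1}$. These seminorms do not increase under restrictions to intervals. If $H_{r,s}$ is defined like $H_r$, using only the cells with $d(C)\ge s$, then
\begin{equation}\label{rho0}
\rho_{0,s}(x)=\delta\max\Big(\sup_{i\ge s}|x(i)|,\ \sup_rH_{r,s}(x)\Big)\le\delta\|x\|.
\end{equation}
We need three more inequalities. For $r\le m$,
\begin{gather}
\nu_C(x^{\le m})\le\nu_C(x),\quad\nu_C(x^{>m})\le2\nu_C(x)\qquad(C\in\cP_r,\ x=x^{>r}),\label{cut}\\
\big\|\big(\nu_C(x^{>m})\big)_{C\in\cP_r}\big\|_E\le H_m(x),\label{refine}\\
\big\|\big(\rho_d(x^{>r})\big)_{1\le d\le r}\big\|_E\le H_r(x).\label{orders}
\end{gather}
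The first line follows from Lemma \ref{basic}. The second holds because $\nu_C$ is the maximum of $\nu_{C'}$ over the cells $C'\subseteq C$ of $\cP_m$. For the third, if $g\in W_d$ and $g^{>r}\ne0$, then the nodes $(d)$ and $(d,g,\sigma(d,g))$ lie in the same cell of $\cP_r$. It follows that the unit vectors form a bimonotone basis of $X$, and that $\rho_{d,s}\le\|\cdot\|$ for all $d$ and $s$.

\medskip\noindent{\bf Estimates for sums.}
A \emph{block ultrafilter} is a bounded ultrafilter on $c_{00}\setminus\{0\}$ which contains $\{x:x=x^{>m}\}$ for every $m$. It is \emph{null} if $\omega^*(p)=0$ for every branch $\omega$. Both classes are closed under sums, changes of sign and bounded limits. If $q$ is any block ultrafilter, then $q-q$ is null. We write $p^{[n]}$ for the sum of $n$ copies of $p$, and put
\[
a_d(p)=\rho_d(p),\qquad\alpha_d(p)=\lim_{s\to\infty}\rho_{d,s}(p),\qquad\mu_p(\omega)=\inf_{C\ni\omega}\nu_C(p).
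\]
The sequences $a(p)=(a_d(p))_{d\ge1}$ and $\alpha(p)=(\alpha_d(p))_{d\ge1}$ omit the index $0$, and $\alpha(p)\le a(p)$. Following a decreasing sequence of cells on which $\nu_C(p)$ is constant, we see that $\nu_C(p)=\max_C\mu_p$. Hence, using \eqref{orders} for the last inequality,
\begin{equation}\label{profiles}
H_r(p)\uparrow\|\mu_p\|_E\le\|p\|,\qquad\|a(p)\|_E\le\|p\|.
\end{equation}
We shall also use the following consequence of \eqref{tails}. If $h\ge0$ and $\|h\|_E<\infty$, then
\begin{equation}\label{majorant}
\mu_p\le h\quad\Longleftrightarrow\quad\nu_C(p)\le\sup_Ch\ \text{ for all cells }C.
\end{equation}

\begin{lem}\label{tower}
Let $p,p_1,\dots,p_n$ be block ultrafilters and let $d\ge1$.
\begin{enumerate}
\item[a)] $\rho_{d,s}(p)\le\theta\alpha_{d-1}(p)+\theta\|p\|/\max(s,N_d)$.
\item[b)] $\alpha_d(p_1+\dots+p_n)\le\max_k\alpha_d(p_k)$.
\item[c)] $\rho_{d,s}(p^{[n]})\ge\theta\alpha_{d-1}(p)$ if $n\ge\max(s,N_d)$.
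\end{enumerate}
\end{lem}

\begin{proof}
a) Let $x=x^{>m}$ and let $f=\frac\theta N\sum f_i$ be as in (W3). Among the $f_i$ which do not vanish on $(m,\infty)$, all but the first have $s_i>m$. So $f(x)\le\theta\|x\|/N+\theta\rho_{d-1,m}(x)$. Take the supremum over $f\in W_{d,s}$, let $x\to p$, and then let $m\to\infty$.

b) We may assume $n=2$. Let $x<y$ be blocks, let $s\ge N_d$, and let $f=\frac\theta N\sum f_i\in W_{d,s'}$. Apart from at most one index, $\{1,\dots,N\}$ splits into two intervals $I$ and $J$, with $f_i(y)=0$ on $I$ and $f_i(x)=0$ on $J$. If $|I|\ge s$, then $\frac\theta{|I|}\sum_If_i\in W_{d,s}$, so $I$ contributes at most $\frac{|I|}N\rho_{d,s}(x)$ to $f(x+y)$. Otherwise it contributes at most $\theta s\|x\|/N$. The same applies to $J$ and $y$. Thus
\[
\rho_{d,s'}(x+y)\le\max\big(\rho_{d,s}(x),\rho_{d,s}(y)\big)+\frac{\theta(s+1)}{s'}(\|x\|+\|y\|).
\]
Take the limits in $y$, $x$, $s'$ and $s$, in this order.

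c) Let $x_1<\dots<x_n$ be supported in $[n,\infty)$. Put $s_1=n$ and $s_{i+1}=\max\supp x_i+1$. Applying (W3) to functionals restricted to the ranges of the $x_i$ gives $\rho_{d,s}(\sum x_i)\ge\frac\theta n\sum\rho_{d-1,s_i}(x_i)$. Since $s_i$ is fixed before $x_i$, the iterated limit of the right side is at least $\theta\alpha_{d-1}(p)$.
\end{proof}

Let $P=p_1+\dots+p_n$. By a), b) and \eqref{rho0},
\begin{equation}\label{pointwise}
\begin{aligned}
a_1(P)&\le\theta\delta\|P\|+\theta\|P\|/N_1,\\
a_d(P)&\le\theta\max_k\alpha_{d-1}(p_k)+\theta\|P\|/N_d\qquad(d\ge2).
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{aP}
\|a(P)\|_E\le\theta\Big\|\bigvee_k\alpha(p_k)\Big\|_E+3\delta\|P\|.
\end{equation}

Given a sequence $b=(b_d)_{d\ge1}$, define $\widehat b$ on $\Omega$ by $\widehat b(t)=b_{d(t)}$ on nonempty nodes, and $\widehat b=0$ elsewhere. Then $\|\widehat b\|_E\le2\|b\|_E$. Let $\Omega_s$ be the set of paths other than the nodes of order less than $s$.

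\begin{lem}\label{sums}
Let $p_1,\dots,p_n$ be null block ultrafilters with sum $P$, and put
\[
h=\bigvee_k\mu_{p_k}+\widehat{a(P)}.
\]
\begin{enumerate}
\item[a)] $\mu_{p_k+\dots+p_l}\le h$ for $1\le k\le l\le n$.
\item[b)] $\|P\|\le\max_k\|p_k\|+\|h\|_E$.
\item[c)] $\rho_{0,s}(P)\le\max_k\rho_{0,s}(p_k)+\delta\|h1_{\Omega_s}\|_E$ for all $s$.
\end{enumerate}
\end{lem}

\begin{proof}
a) We first show that for null $p,q$ and any cell $C$,
\begin{equation}\label{two terms}
\nu_C(p+q)\le\max\Big(\nu_C(p),\ \sup_C\big(\mu_q+\widehat{a(p)}\big)\Big).
\end{equation}
Let $\eta>0$. The set $F=\{\omega\in C:\mu_q(\omega)\ge\eta\}$ is finite. Fix $x$ supported beyond the orders of the nodes in $F$. For large $m$, the number $\nu_C(x+q)$ is at most the maximum of $\nu_{C'}(x)+\nu_{C'}(q)$ over the cells $C'\subseteq C$ of $\cP_m$. If $C'$ misses $F$, this sum is at most $\nu_C(x)+\eta$.

Suppose instead that $C'$ is the cell containing $\omega\in F$. Then $\nu_{C'}(q)\to\mu_q(\omega)$ as $m\to\infty$. If $\omega$ is a branch, then $\nu_{C'}(x)=|\omega^*(x)|$ for large $m$. If $\omega$ is a nonempty node, every other path in $C'$ continues $\omega$ by a member of $W_{d(\omega)}$ followed by an order greater than $m$. So $\nu_{C'}(x)\le\rho_{d(\omega)}(x)$ for large $m$. If $\omega$ is empty, $\nu_{C'}(x)=0$ for large $m$. Now let $m\to\infty$, $x\to p$ and $\eta\to0$. Since $p$ is null, we obtain \eqref{two terms}.

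Restriction to intervals gives $a(p_k+\dots+p_l)\le a(P)$. So a) follows from \eqref{two terms} and \eqref{majorant} by induction on $l$.

b) We say that a property holds for \emph{almost all} $(x_1,\dots,x_n)$ if it holds for $p_1$-almost every $x_1$, then for $p_2$-almost every $x_2$, and so on. Fix $\eta>0$ and an integer $m_0\ge0$. Almost all tuples are block sequences supported beyond $m_0$. For such a tuple put
\[
y=x_1+\dots+x_n,\qquad m_k=\max\supp x_k,\qquad z_k=x_{k+1}+\dots+x_n,
\]
with $z_0=y$ and $z_n=0$. By a), almost all tuples satisfy
\begin{equation}\label{generic}
\sum_{C\in\cP_r}\Big(\nu_C(z_k)-\sup_Ch\Big)^+<\eta\qquad(0\le k\le n,\ r\le m_k).
\end{equation}
Indeed, only finitely many cells are involved once $x_1,\dots,x_k$ have been fixed.

If $r>m_n$, then $H_r(y)=0$. Otherwise let $k\ge1$ be least with $r\le m_k$. Then $y^{>r}=x_k^{>r}+z_k$, and so
\[
H_r(y)\le H_r(x_k)+H_r(z_k)\le\|x_k\|+\|h\|_E+\eta.
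\]
Since also $\|y\|_\infty=\max\|x_k\|_\infty$, this proves b).

c) Use the same argument for $H_{r,s}$, together with \eqref{rho0}. The cells with $d(C)\ge s$ are contained in $\Omega_s$.
\end{proof}

\begin{prop}\label{twelve}
If $p$ is null, then every finite sum $P=\pm p\pm\dots\pm p$ satisfies $\|P\|\le12\|p\|$. The space $X$ does not contain $\ell_1$, and every member of $SP_w(X)$ is 12-equivalent to the unit vector basis of $c_0$.
\end{prop}

\begin{proof}
The functions $\mu_p$ and $\alpha(p)$ do not change when $p$ is replaced by $-p$. By Lemma \ref{sums}b), \eqref{aP} and \eqref{profiles},
\[
\|P\|\le\|p\|+\|\mu_p\|_E+2\|a(P)\|_E\le6\|p\|+6\delta\|P\|.
\]
Since $\delta\le1/12$, the first assertion follows. If $X$ contained $\ell_1$, some block sequence would be equivalent to its unit vector basis. For an ultrafilter $q$ along this sequence, $p=q-q$ would be null with $\|p^{[n]}\|\to\infty$, which is impossible.

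Finally, a normalized weakly null sequence differs by a norm null sequence from a sequence of finitely supported vectors whose supports tend to infinity. Any ultrafilter along the latter is null, so \eqref{models} applies.
\end{proof}

\medskip\noindent{\bf Subspaces of $X$.}
We now show that functionals of every order norm some vectors in every block subspace, with a constant independent of the order.

\begin{lem}\label{start}
If $p$ is a block ultrafilter and $\|p\|>0$, then $\alpha_0(p)>0$.
\end{lem}

\begin{proof}
Suppose $\alpha_0(p)=0$. Lemma \ref{tower}a) gives $\alpha_d(p)=0$ for all $d$, and then $a_d(p)\le\theta\|p\|/N_d$.

Let $s\le m$ and $x=x^{>m}$. By \eqref{refine}, only $r\ge m$ need be considered when computing $\|x\|$. Let $C\in\cP_r$ be one of the at most $2s$ cells with $d(C)<s$, and let $\omega\in C$ be a node other than $\omega[r]$. Let $r'>r$ be the first order in $\omega$ after $\omega[r]$. On $(r,\infty)$, the functional $\omega^*$ is the sum of a member of $W_{d(C)}$, which is absent if $d(C)=0$, and of $(\omega^*)^{>r'}$. By (W2), $\delta(\omega^*)^{>r'}\in W_{0,m}$. Estimating the remaining cells by \eqref{rho0}, we get
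\[
\|x\|\le\delta^{-1}\rho_{0,s}(x)+2\sum_{1\le d<s}\rho_d(x)+2s\delta^{-1}\rho_{0,m}(x).
\]
Let $x\to p$, then $m\to\infty$, and then $s\to\infty$. We obtain $\|p\|\le2\delta\|p\|$, a contradiction.
\end{proof}

\begin{lem}\label{growth}
Let $p_0$ be null with $\|p_0\|\le1$. Let $p_{j+1}$ be the limit of $(p_j^{[n]})_n$ along a free ultrafilter on $\N$. Then
\[
\alpha_j(p_j)\ge\theta^j\alpha_0(p_0)\quad\text{for all }j,\qquad\text{and}\qquad\sup_j\theta^{-j}\|p_j\|<\infty.
\]
\end{lem}

\begin{proof}
By Proposition \ref{twelve}, the $p_j$ are well defined null block ultrafilters. Lemma \ref{tower}c) gives $\alpha_{j+1}(p_{j+1})\ge\theta\alpha_j(p_j)$, and hence the lower estimate.

Put $A_j=\|\alpha(p_j)\|_E$, $M_j=\|\mu_{p_j}\|_E$ and $Z_j=\|p_j\|$. For fixed $j$ let $b_d=\sup_na_d(p_j^{[n]})$ and $h_j=\mu_{p_j}+\widehat b$. By \eqref{pointwise} and Proposition \ref{twelve}, $\|b\|_E\le\theta A_j+36\delta Z_j$. Therefore
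\begin{equation}\label{hj}
\|h_j\|_E\le M_j+4A_j+72\delta Z_j.
\end{equation}
By Lemma \ref{sums}, each $q=p_j^{[n]}$ satisfies
\begin{equation}\label{uniform}
\mu_q\le h_j,\qquad\|q\|\le Z_j+\|h_j\|_E,\qquad\rho_{0,s}(q)\le\rho_{0,s}(p_j)+\delta\|h_j1_{\Omega_s}\|_E.
\end{equation}
These inequalities pass to $q=p_{j+1}$; for the first one use \eqref{majorant}.

Since $\widehat b$ vanishes on $\Omega_\infty$, induction shows that $h_j\le\mu_{p_0}$ on $\Omega_\infty$. By \eqref{tails},
\[
\lim_s\|h_j1_{\Omega_s}\|_E=\|h_j1_{\Omega_\infty}\|_E\le1.
\]
We have $\alpha_0(p_0)\le\delta$. So the last inequality in \eqref{uniform} gives, by induction on $j$, $\alpha_0(q)\le\delta(j+2)$ for $q=p_j^{[n]}$ and for $q=p_{j+1}$.

Apply Lemma \ref{tower}a) to $p_j^{[n]}$, whose norm is at most $12Z_j$. Take the limit in $n$ and then in $s$. Using Lemma \ref{tower}b) when $d\ge2$, we get
\[
\alpha_1(p_{j+1})\le\theta\delta(j+2),\qquad\alpha_d(p_{j+1})\le\theta\alpha_{d-1}(p_j)\quad(d\ge2).
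\]
Thus $A_{j+1}\le\theta A_j+\theta\delta(j+2)$, and so $A_j=O(\theta^j)$.

Finally let $V_j=M_j+\sqrt\delta Z_j$. By \eqref{uniform} and \eqref{hj},
\[
V_{j+1}\le(1+\sqrt\delta)\|h_j\|_E+\sqrt\delta Z_j\le(1+144\sqrt\delta)V_j+8A_j.
\]
In view of \eqref{parameters}, $V_j=O(\theta^j)$.
\end{proof}

\begin{prop}\label{hereditary}
Every subspace $Y$ of $X$ has non-separable dual.
\end{prop}

\begin{proof}
Since $Y$ contains an isomorphic copy of a block subspace, we may assume that it is spanned by a normalized block sequence. Let $q$ be an ultrafilter along this sequence and put $p_0=\frac12(q-q)$. Then $p_0$ is null and $\frac12\le\|p_0\|\le1$. All the $p_j$ of Lemma \ref{growth} contain $Y\cap c_{00}$. By Lemmas \ref{start} and \ref{growth}, there is $c>0$ with $\rho_d(p_d)>c\|p_d\|$ for all $d\ge1$. Hence, for all $d$ and $m$, there are a unit vector $x\in Y$ and $g\in W_d$, both supported in a finite interval beyond $m$, such that $g(x)>c$.

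Enumerate the finite 0--1 sequences $\tau$ by increasing length. Choose such pairs $x_\tau$ and $g_\tau\in W_{d_\tau}$, supported in successive intervals, where $d_\emptyset=1$ and
\[
d_{\tau^\frown0}=d_{\tau^\frown1}=\sigma(d_{\tau|0},g_{\tau|0},d_{\tau|1},g_{\tau|1},\dots,d_\tau,g_\tau).
\]
Each $\beta\in\{0,1\}^\N$ determines a branch $\omega_\beta$ with $\omega_\beta^*=\sum_kg_{\beta|k}\in B_{X^*}$. If $\tau$ is an initial segment of $\beta$ but not of $\beta'$, then $(\omega_\beta^*-\omega_{\beta'}^*)(x_\tau)>c$. So the restrictions of the $\omega_\beta^*$ to $Y$ form an uncountable separated set.
\end{proof}

\section{Optimal constants}

The loss in Lemma \ref{sums}b) is the term $\|h\|_E$. It comes from functionals which start inside one vector and then follow paths on which the later vectors are large. We shall add to the norm a seminorm which dominates a large multiple of $\|\mu_p\|_E$, and in which the starting point is averaged.

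Let $\ep$ and $\phi$ be as in Theorem \ref{main}. We choose the parameters in the following order. Take a rational $\theta\in(1,2]$ with $\theta^4\le1+\ep$. Next take an integer $R_0$ such that
\[
\lambda=\Big(\sum_{l=2}^{R_0}\frac1l\Big)^{1/2}\ge2
\]
is large. How large depends only on $\theta$, and is specified at the end of the proof. Fix an integer $K\ge\lambda^2$ and put $\gamma=\theta^{1/(2R_0+1)}$. Since $\phi\ge\theta^4$, Lemma \ref{E} with $\kappa$ large gives a space $E$ such that
\begin{equation}\label{psi}
\psi(2K)\le\gamma,\qquad\theta^3\psi(n)\le\phi(n)\quad(n\in\N).
\end{equation}
Finally, choose $\delta\le\lambda^{-3}$ and $(N_d)$ satisfying \eqref{parameters}. Let $X$ be the resulting space.

For $r\le r'$, call $u:\cP_{r'}\to[0,\infty)$ \emph{$(r,r')$-diffuse} if $\|u\|_{E^*}\le1$, and $\|u1_I\|_{E^*}\le1/K$ whenever the members of $I\subseteq\cP_{r'}$ lie in distinct cells of $\cP_r$. Suppose we are given $R\le R_0$, integers $0\le r_0\le r_1\le\dots\le r_R$, and $(r_{i-1},r_i)$-diffuse functions $u_i$ for $1\le i\le R$. Put
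\[
S_{ij}(x)=\sum_{C\in\cP_{r_i}}u_i(C)\nu_C(x^{>r_j})\qquad(1\le i<j\le R).
\]
By \eqref{refine}, $S_{ij}(x)\le H_{r_j}(x)\le\|x\|$. Define
\[
G(x)=\sup\frac1R\sum_{1\le i<j\le R}\frac{S_{ij}(x)}{j-i},\qquad L(x)=\sup_r\big\|\big(\rho_d(x^{>r})\big)_{1\le d\le r}\big\|_E,
\]
where the first supremum is over all such data. Since
\begin{equation}\label{harmonic}
\frac1R\sum_{1\le i<j\le R}\frac1{j-i}=\sum_{l=2}^R\frac1l\le\lambda^2,
\end{equation}
we have $G\le\lambda^2\|\cdot\|$. Also $L\le\|\cdot\|$ by \eqref{orders}. So
\[
\nn x=\max\big(\lambda\|x\|,\ \lambda^2H_0(x),\ G(x),\ \lambda^3L(x)\big)
\]
is an equivalent norm on $X$.

\begin{lem}\label{lower}
Every block ultrafilter $p$ satisfies $\lambda^3\|a(p)\|_E\le\nn p$ and $\lambda^2\|\mu_p\|_E\le\theta\nn p$.
\end{lem}

\begin{proof}
The first inequality holds because $\|a(p)\|_E\le L(p)$. For the second, put $\xi_r=H_r(p)$ and $\xi=\|\mu_p\|_E$, so that $\xi_r\uparrow\xi$. If $\xi_0\ge\xi/\theta$, the term $\lambda^2H_0$ gives the result. Otherwise, for $0\le i\le R_0$, let $r_i$ be the least $r$ with $\xi_r\ge\gamma^{2i}\xi/\theta$. It exists because $\gamma^{2R_0}<\theta$, and it is positive. A cell splits into at most three cells at each step, so $\xi_{r+1}\le\psi(3)\xi_r\le\gamma\xi_r$. Therefore $\xi_{r_i}<\gamma^{2i+1}\xi/\theta$, and $\xi_{r_i}>\gamma\xi_{r_{i-1}}$ for $i\ge1$.

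Fix $i\ge1$ and put $v(C)=\nu_C(p)$ for $C\in\cP_{r_i}$. For each $A\in\cP_{r_{i-1}}$, list the cells of $\cP_{r_i}$ inside $A$ as $C_{A,1},C_{A,2},\dots$, so that $v$ is non-increasing. Put $w(A,l)=v(C_{A,lK})$ for those $l\ge1$ for which this cell exists. The vector $v$ is the disjoint sum of $2K-1$ vectors. These are $(v(C_{A,m}))_A$ for $1\le m<K$, of norm at most $\xi_{r_{i-1}}$, and $(v(C_{A,lK+m}))_{A,\,l\ge1}$ for $0\le m<K$, of norm at most $\|w\|_E$. By \eqref{psi}, $\xi_{r_i}\le\gamma\max(\xi_{r_{i-1}},\|w\|_E)$. It follows that $\|w\|_E\ge\xi_{r_i}/\gamma\ge\xi/\theta$.

Let $w^*\ge0$ be a norming functional for $w$. Put $u_i(C_{A,m})=w^*(A,l)/K$ for $(l-1)K<m\le lK$, and $u_i=0$ on the other cells. Then $u_i$ is the average of $K$ rearrangements of $w^*$. Its restriction to a family with at most one cell in each $A$ is dominated by a rearrangement of $w^*/K$. So $u_i$ is $(r_{i-1},r_i)$-diffuse. Moreover $\sum_Cu_i(C)v(C)\ge\|w\|_E$.

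For these data, $S_{ij}(p)\ge\xi/\theta$ whenever $1\le i<j\le R_0$. By \eqref{harmonic} with $R=R_0$, we get $G(p)\ge\lambda^2\xi/\theta$.
\end{proof}

\begin{lem}\label{upper}
Let $p_1,\dots,p_n$, $P$ and $h$ be as in Lemma \ref{sums}. Then
\begin{enumerate}
\item[a)] $L(P)\le\psi(2)\max\big(\|a(P)\|_E,\ \max_kL(p_k)\big)$,
\item[b)] $G(P)\le\max\big(\lambda^2\|h\|_E,\ \max_kG(p_k)\big)+2\|P\|+2\|h\|_E$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\eta>0$. We use the notation $y$, $m_k$, $z_k$ from the proof of Lemma \ref{sums}.

a) By \eqref{tails}, choose $D$ with $\|(a_d(P))_{d>D}\|_E<\eta$. Recall that $a(p_{k+1}+\dots+p_n)\le a(P)$. So almost all tuples satisfy
\[
\|(\rho_d(y))_{1\le d\le D}\|_E<\|a(P)\|_E+\eta,\qquad\|(\rho_d(z_k))_{D<d\le m_k}\|_E<\eta\quad(1\le k\le n).
\]
Given $r\le m_n$, let $k\ge1$ be least with $r\le m_k$. We use $\rho_d(y^{>r})\le\rho_d(y)$ for $d\le D$, and $\rho_d(y^{>r})\le\rho_d(x_k^{>r})+\rho_d(z_k)$ for $D<d\le r$. Thus $(\rho_d(y^{>r}))_{1\le d\le r}$ is the disjoint sum of two vectors, of norms at most $\|a(P)\|_E+\eta$ and $L(x_k)+\eta$. This proves a).

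b) Choose a finite set $F\subseteq\Omega$ with $\|h1_{\Omega\setminus F}\|_E<\eta$, and $m_0$ such that $\cP_{m_0}$ separates the points of $F$. Let $x_1<\dots<x_n$ be supported beyond $m_0$ and satisfy \eqref{generic}. Fix data $R$, $(r_i)$, $(u_i)$ as in the definition of $G$. Define intervals in $\{1,\dots,R\}$ by
\[
I_0=\{i:r_i\le m_0\},\qquad I_k=\{i:m_{k-1}<r_i\le m_k\}\quad(1\le k\le n),
\]
and put $i_0=|I_0|+1$. If $r_i>m_n$, then $S_{ij}(y)=0$. We split the remaining pairs $i<j$, which carry the weights $1/(R(j-i))$, into three groups.

First let $i,j\in I_0$. By \eqref{refine} and \eqref{generic}, $S_{ij}(y)\le H_{m_0}(y)\le\|h\|_E+\eta$. By \eqref{harmonic}, these pairs contribute at most $\frac{|I_0|}R\lambda^2(\|h\|_E+\eta)$.

Next consider the pairs with $i<i_0\le j$ or $i=i_0$. For each $l$, at most $l+1$ of them have $j-i=l$. Their total weight is therefore at most 2, and they contribute at most $2\|y\|$.

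Finally let $i>i_0$ and $i\in I_k$, where $k\ge1$. Then $S_{ij}(y)\le S_{ij}(x_k)+S_{ij}(z_k)$. The first term vanishes unless $j\in I_k$. The data indexed by $I_k$ are themselves admissible in the definition of $G$. So for each $k$ the first terms contribute at most $\frac{|I_k|}RG(x_k)$.

For the second term, note that $r_{i-1}>m_0$. Hence the cells of $\cP_{r_i}$ which meet $F$ lie in distinct cells of $\cP_{r_{i-1}}$. By \eqref{cut}, \eqref{generic} and the diffuseness of $u_i$,
\[
S_{ij}(z_k)\le2\sum_{C\in\cP_{r_i}}u_i(C)\sup_Ch+2\eta\le\frac2K\|h\|_E+4\eta.
\]
Since $K\ge\lambda^2$, all the second terms together contribute at most $2\|h\|_E+4\lambda^2\eta$.

Adding these estimates and using $\sum_{k=0}^n|I_k|\le R$, we obtain
\[
G(y)\le\max\big(\lambda^2\|h\|_E,\ \max_kG(x_k)\big)+2\|y\|+2\|h\|_E+5\lambda^2\eta.
\]
This holds for almost all tuples, and b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
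We equip $X$ with the norm $\nn\cdot$. Properties a) and b) are isomorphic, so they follow from Propositions \ref{twelve} and \ref{hereditary}.

Let $p_1,\dots,p_n$ be null with $\nn{p_k}\le1$, and let $P$ and $h$ be as in Lemma \ref{sums}. Put $\Psi=1$ if all $p_k$ are equal up to sign, and $\Psi=\psi(n)$ otherwise. By Lemma \ref{lower},
\[
\Big\|\bigvee_k\alpha(p_k)\Big\|_E\le\Psi\lambda^{-3},\qquad\Big\|\bigvee_k\mu_{p_k}\Big\|_E\le\theta\Psi\lambda^{-2}.
\]
From \eqref{aP}, the inequality $\delta\le\lambda^{-3}$ and Lemma \ref{sums}b) we get
\begin{gather*}
\|a(P)\|_E\le\lambda^{-3}(\theta\Psi+3\|P\|),\qquad\|h\|_E\le\theta\Psi\lambda^{-2}+2\|a(P)\|_E,\\
\|P\|\le\lambda^{-1}+\|h\|_E.
\end{gather*}
Substituting the first two inequalities in the third, and then back, gives
\begin{gather*}
\lambda\|P\|\le\Psi\big(1+O(\lambda^{-1})\big),\\
\max\big(\lambda^3\|a(P)\|_E,\ \lambda^2\|h\|_E\big)\le\Psi\big(\theta+O(\lambda^{-1})\big).
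\end{gather*}
The implied constants are absolute, because $\theta\le2\le\lambda$ and $\Psi\ge1$. We have $H_0(P)\le\|h\|_E$ by Lemma \ref{sums}a), and $\psi(2)\le\theta$ by \eqref{psi}. So Lemma \ref{upper} yields
\[
\nn P\le\Psi\big(\theta^2+O(\lambda^{-1})\big).
\]
The requirement on $R_0$ is that the last factor be at most $\theta^3$. Then $\nn P\le\theta^3\Psi$.

Now take a normalized array with weakly null rows which generates $(e_i)$. After a perturbation tending to zero along each row, the ultrafilters along the rows are null block ultrafilters of norm one. By \eqref{models} and \eqref{psi},
\[
\Big\|\sum_{i=1}^n\pm e_i\Big\|\le\theta^3\psi(n)\le\phi(n).
\]
For a spreading model we use the same ultrafilter for all rows, and the bound becomes $\theta^3\le1+\ep$. Convexity gives d) and the upper estimate in c). The lower estimate in c) follows from suppression unconditionality.
\end{proof}

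\end{document}
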